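\documentclass{article}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{enumitem}
\usepackage[sc]{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dive}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Mountain pass solutions for ergodic Mean Field Games\\ with potential and general Hamiltonian:\\ the Sobolev critical case}
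\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ergodic Mean Field Games in $\R^N$ with Sobolev critical focusing coupling and a weakly attractive potential vanishing at infinity. The Hamiltonian is any coercive, convex, positively homogeneous $C^1$ function for which the critical exponent is finite. We prove that, for every small mass, the system has two solutions: a local minimizer of the energy, and a solution at the mountain pass level. This answers a question of Verzini and Yu, who obtained two solutions for the quadratic Hamiltonian in dimensions $3\le N\le5$. We need no symmetry, no restriction on the dimension, and neither local boundedness of the potential nor a Pohozaev type condition on it.

We also show that the Sobolev inequality associated with the Fokker-Planck constraint always has extremals. For $H(\xi)=|\xi|^\gamma/\gamma$ with $\gamma\le2$ we find all of them, together with the best constant.
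\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35B33, 35J47, 49N80, 46E35.}\\
{\footnotesize \textbf{Keywords}. Focusing Mean Field Games, critical exponent, non-quadratic Hamiltonian, dual variational methods, concentration-compactness, normalized solutions.}

\section{Introduction}

This paper concerns the ergodic Mean Field Games system
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=V(x)-m^{q-1} & \text{in }\R^N,\smallskip\\
-\Delta m-\dive\big(m\nabla H(\nabla u)\big)=0 & \text{in }\R^N,\smallskip\\
m\ge0,\qquad \int_{\R^N}m\,dx=M,
\end{cases}
\end{equation}
where $N\ge2$, the mass $M>0$ is given, and one looks for the triple $(u,m,\lambda)$. Our only requirement on the Hamiltonian is
\begin{equation}\label{ass:H}
\begin{gathered}
H\in C^1(\R^N)\text{ is convex},\qquad H(\xi)>0\ \text{ for }\xi\neq0,\\
H(t\xi)=t^\gamma H(\xi)\ \text{ for }t>0,\qquad\text{with }\gamma>\tfrac{N}{N-1}.
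\end{gathered}
\end{equation}
We fix once and for all the exponents
\[
r=\frac{\gamma}{\gamma-1}\in(1,N),\qquad q=\frac{N}{N-r},\qquad p=\frac{q}{q-1}=\frac Nr,\qquad s=\frac{N}{N-r+1}.
\]
The power $q-1=r/(N-r)$ is the Sobolev critical one \cite{Cir16}, and the lower bound on $\gamma$ says precisely that it is finite. Dividing $m$ by $M$ one obtains a probability density and the coupling $-\alpha m^{q-1}$ with $\alpha=M^{q-1}$. Thus small mass and weak coupling are the same thing.

System \eqref{eq:main} has a variational structure. For $m\ge0$ and $w\in\R^N$ let
\[
\Lc(m,w)=\sup_{\xi\in\R^N}\big(-\xi\cdot w-mH(\xi)\big).
\]
A pair of functions $(m,w)$ is called \emph{admissible} if
\[
0\le m\in L^q(\R^N),\quad w\in L^s(\R^N;\R^N),\quad \Delta m=\dive w,\quad I(m,w):=\int_{\R^N}\Lc(m,w)\,dx<\infty.
\]
With $w=-m\nabla H(\nabla u)$, solutions of \eqref{eq:main} are formally the critical points of the energy
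\[
E(m,w)=I(m,w)+\int_{\R^N}Vm\,dx-\frac1q\int_{\R^N}m^q\,dx
\]
on the set $\Kc_M$ of admissible pairs with mass $\int m=M$. The role of the Sobolev constant and of the energy of one bubble is played by
\begin{equation}\label{eq:S}
S=\inf\left\{\frac{I(m,w)}{\|m\|_q}:(m,w)\text{ admissible},\ m\not\equiv0\right\}>0,\qquad c_\infty=\frac{S^p}{p}.
\end{equation}

When $H$ is quadratic, the Hopf-Cole transform \cite{LL} relates \eqref{eq:main} to the energy critical Schr\"odinger equation with prescribed $L^2$-norm. By this route Verzini and Yu \cite[Theorem 1.13]{VY} found, for a weakly attractive potential and small $\alpha$, a first solution if $N\ge3$, and a second one, of mountain pass type, if $3\le N\le5$. They assume integrability conditions on $V$ and on $|x|V$ and, for the second solution, that $V$ is bounded on some ball. The Schr\"odinger problem in dimension $N\ge6$ was then treated by Sun, Yao and Zhang \cite{SYZ}, under a further pointwise condition on $V$. In \cite{VY} the extension to non-quadratic Hamiltonians is posed as an open problem.

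For such Hamiltonians the system reduces to a single equation only in special situations, such as the radial one with $H(\xi)=|\xi|^\gamma/\gamma$ \cite{Cir15}. For a focusing coupling $-m^\sigma$, global minimizers were constructed by Cesaroni and Cirant \cite{CC} when $\sigma<r/N$, and by Cirant, Kong, Wei and Zeng \cite{CKWZ} when $\sigma=r/N$. For larger $\sigma$ the energy is unbounded below. In this range, and up to the critical exponent, Cirant, Cosenza and Verzini \cite{CCV} found local minimizers on bounded domains. Two recent papers are the closest to ours. Kong, Tong and Zeng \cite{KTZ} obtained a mountain pass solution for homogeneous Hamiltonians when $V\equiv0$ and $\sigma$ is Sobolev subcritical, by rescaling an extremal of a Gagliardo-Nirenberg inequality. Li, Liu, Wei and Wu \cite{LLWW} proved existence and multiplicity of radial solutions for couplings made of two powers, the larger of which may be critical. With a general potential, neither the rescaling nor the radial reduction is available.

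Here we solve the problem of \cite{VY} for every Hamiltonian satisfying \eqref{ass:H}. We assume that $V$ vanishes at infinity in the following weak sense:
\begin{equation}\label{ass:V}
\text{for every $\delta>0$,}\quad V=V_1+V_2\quad\text{with }V_1\in L^p(\R^N),\ \|V_2\|_\infty\le\delta.
\end{equation}
This covers $V\in L^a(\R^N)$ with $p\le a<\infty$, bounded potentials tending to zero at infinity, and their sums. As in \cite{VY}, we also ask that $V$ be weakly attractive:
\begin{equation}\label{ass:neg}
\lambda_1:=\inf\left\{I(m,w)+\int_{\R^N}Vm\,dx:(m,w)\in\Kc_1\right\}<0.
\end{equation}
By scaling, this holds for instance if $V(x)\le-c|x|^{-\beta}$ for large $|x|$, with $c>0$ and $0<\beta<r$.

\begin{definition}
A \emph{solution} of \eqref{eq:main} is a triple $(u,m,\lambda)$ such that $u\in W^{2,p}_\loc(\R^N)$, the first equation holds almost everywhere, and $(m,-m\nabla H(\nabla u))\in\Kc_M$. Its energy is the value of $E$ at this pair.
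\end{definition}

The first solution comes from the local minimization problem
\[
a_M=\inf\left\{E(m,w):(m,w)\in\Kc_M,\ \int_{\R^N}m^q\,dx\le\frac{S^p}{2}\right\}.
\]

\begin{theorem}\label{thm:min}
Assume \eqref{ass:H}, \eqref{ass:V} and \eqref{ass:neg}. There is $M_0>0$ such that, for $0<M<M_0$, the level $a_M$ is negative and attained. Every minimizer satisfies $\int m^q\le S^p/8$, and it corresponds to a solution of \eqref{eq:main} with $\lambda\le\lambda_1$.
\end{theorem}

Fix a minimizer $(m_0,w_0)$. Let $\Gamma$ be the set of paths $h:[0,1]\to\Kc_M$, continuous in $(L^1\cap L^q)\times L^s$, with $h(0)=(m_0,w_0)$ and $E(h(1))<a_M$. The mountain pass level is
\[
c_M=\inf_{h\in\Gamma}\sup_{t\in[0,1]}E(h(t)).
\]
Our main result is the following.

\begin{theorem}\label{thm:mp}
Assume \eqref{ass:H}, \eqref{ass:V} and \eqref{ass:neg}. There is $M^*\in(0,M_0]$ such that, for every $0<M<M^*$,
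\[
0<c_M<a_M+c_\infty,
\]
and \eqref{eq:main} has a solution with energy $c_M$ and $\lambda\le\lambda_1$. In particular, \eqref{eq:main} has at least two solutions with different densities.

As $M\to0$ one has $c_M\to c_\infty$. Moreover, up to subsequences, translations and dilations $m\mapsto\eps^{r-N}m(\cdot/\eps)$, the densities of these mountain pass solutions converge in $L^q(\R^N)$ to the density of an extremal of \eqref{eq:S}.
\end{theorem}

\begin{remark}
Both solutions are more regular when $V$ is (Proposition \ref{prop:reg}). If $V\in L^a_\loc$ for some $a>p$, then $m$ is continuous and strictly positive. If $V$ is locally H\"older continuous, then $u\in C^2$ and $m\in W^{1,t}_\loc$ for all $t<\infty$, so the solutions are classical in the sense customary for these systems.
\end{remark}

The proof needs a substitute for the Aubin-Talenti functions, which is provided by the next theorem.

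\begin{theorem}\label{thm:sob}
Assume \eqref{ass:H}.
\begin{enumerate}[label=(\roman*)]
\item The infimum \eqref{eq:S} is attained. The densities of a minimizing sequence, normalized in $L^q$, are relatively compact in $L^q$ up to translations and dilations. Each extremal with $\|m\|_q^{q-1}=S$ gives a classical solution of the two equations in \eqref{eq:main}, with $V\equiv0$ and $\lambda=0$.
\item Let $H(\xi)=|\xi|^\gamma/\gamma$ with $\gamma\le2$. Then $S=r^{r-1}S_r$, where $S_r$ is the best constant in $S_r\|\phi\|_{rq}^r\le\|\nabla\phi\|_r^r$. The extremals are exactly
\[
m(x)=a\big(1+b|x-x_0|^\gamma\big)^{r-N},\qquad w=\nabla m,\qquad a,b>0,\ x_0\in\R^N.
\]
In particular, they have finite mass if and only if $N>r^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The scheme of the proof is the one that goes back to \cite{BN} and was adapted to normalized solutions in \cite{JL,WW,VY}: compactness holds below $a_M+c_\infty$, and $c_M$ lies below this threshold. Each step requires a different tool here.

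First, $E$ is not differentiable. We use instead a functional of the coupling term $g=m^{q-1}$, built from the ergodic constant of $V-g$. It is locally Lipschitz on $L^p$. This is an instance of Toland's duality \cite{To}; a dual method for the Brezis-Nirenberg problem appears in \cite{AS}.

Second, multiplication by a cut-off destroys the constraint $\Delta m=\dive w$, and correcting the flux is expensive where $m$ is small. Lemma \ref{lem:cut} cuts any admissible pair along an annulus, at a cost controlled by the pair on that annulus alone. All our compactness arguments rest on it.

Third, the bubbles are not explicit in general, so no expansion of their energy is available. In Lemma \ref{lem:level} we gain the whole kinetic energy of the tail of a bubble, by letting the density $m_0$ carry its flux. This works in the same way in all dimensions.

Finally, the standard construction of bounded Palais-Smale sequences \cite{Je} differentiates the energy along dilations, and this is where conditions on $|x|V$ arise. We use the Pohozaev identity only for the limit problem without potential, together with a flow that decreases several functionals at once (Lemmas \ref{lem:gap} and \ref{lem:bddPS}).
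\end{remark}

\begin{remark}
Some questions are not settled here. The threshold $M^*$ comes from a compactness argument and is not explicit. We do not claim that the local minimizer has least energy among all solutions; for quadratic $H$ this is proved in \cite{VY} under the conditions on $|x|V$. We do not know whether Theorem \ref{thm:sob}(ii) holds for $\gamma>2$.
\end{remark}

To conclude, the quadratic case of our theorems gives back the existence results of \cite{VY,SYZ} for small mass, under weaker assumptions.

\begin{corollary}\label{cor:nls}
Let $N\ge3$, let $V$ satisfy \eqref{ass:V} with $p=N/2$, and assume that $\int(|\nabla\phi|^2+V\phi^2)<0$ for some $\phi\in H^1(\R^N)$. Then, for every small $\rho>0$, the problem
\[
-\Delta U+VU=\lambda U+U^{\frac{N+2}{N-2}},\qquad U\in H^1(\R^N),\qquad \|U\|_2=\rho,
\]
has two solutions, positive almost everywhere and with $\lambda<0$. One has negative energy and the other has positive energy.
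\end{corollary}

The plan of the paper is as follows. Section \ref{sec:prel} contains the cutting lemma and some elliptic estimates. In Section \ref{sec:var} we pass from variational solutions to solutions of the system, and we describe the loss of compactness. Theorems \ref{thm:sob}, \ref{thm:min} and \ref{thm:mp} are proved in Sections \ref{sec:sob}, \ref{sec:geo} and \ref{sec:mp}, respectively. The last section also contains the proof of Corollary \ref{cor:nls}.

\section{Notation and preliminary results}\label{sec:prel}

Integrals and norms are taken over $\R^N$ unless a domain is shown. We write $A_R(y)=B_{2R}(y)\setminus\overline{B_R(y)}$, and we omit $y$ when it is the origin. The fundamental solution $\Phi$ is normalized by $\Delta\Phi=\delta_0$. For $a<N$ we set $a^*=Na/(N-a)$. Then $1<p,s<N$ and
\[
s^*=q,\qquad p^*=\gamma p=N(\gamma-1)=\frac{s}{s-1},\qquad \frac1s=\frac1r+\frac1{\gamma q}.
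\]

The function $\Lc$ is convex, lower semicontinuous and positively $1$-homogeneous, hence subadditive. It is nonincreasing in $m$, and it is comparable with $|w|^r/m^{r-1}$ (read as $0$ at the origin, and as $+\infty$ if $m=0\ne w$). In particular, $I$ is weakly lower semicontinuous. Since $H$ is convex and $C^1$,
\begin{equation}\label{eq:fenchel}
\Lc(m,w)+\xi\cdot w+mH(\xi)\ge0,\qquad\text{with equality if and only if }w=-m\nabla H(\xi).
\end{equation}
H\"older's inequality gives, on any measurable set $D$,
\begin{equation}\label{eq:holder}
\|w\|_{L^s(D)}\le C\Big(\int_D\Lc(m,w)\Big)^{1/r}\|m\|_{L^q(D)}^{1/\gamma}.
\end{equation}
For an admissible pair one has $m=\sum_i\partial_i\Phi*w_i$, because the difference is a harmonic function in $L^q$. The Hardy-Littlewood-Sobolev and Calder\'on-Zygmund inequalities give $\|m\|_q+\|\nabla m\|_s\le C\|w\|_s$. Combining this with \eqref{eq:holder}, as in \cite{CC,CCV},
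\begin{equation}\label{eq:sob}
\|m\|_q+\|\nabla m\|_s+\|w\|_s\le C\,I(m,w).
\end{equation}
Hence $S>0$. The critical scaling of densities, fluxes, potentials and value functions is
\begin{equation}\label{eq:scal}
(m,w,g,u)\longmapsto\big(\eps^{r-N}m,\ \eps^{r-N-1}w,\ \eps^{-r}g,\ \eps^{2-r}u\big)\Big(\frac{\cdot-y}{\eps}\Big).
\end{equation}
It preserves admissibility, $I$, $\|m\|_q$, $\|g\|_p$, $\int gm$ and $\|\nabla u\|_{p^*}$, and it multiplies the mass by $\eps^r$.

Let $Y=L^p+L^\infty$, and let $Y_0$ be the closure of $C_c^\infty$ in $Y$. Assumption \eqref{ass:V} means that $V\in Y_0$. We have $|\int fn|\le\|f\|_Y(\|n\|_1+\|n\|_q)$. By approximation, for $f\in Y_0$ and $\delta>0$,
\begin{equation}\label{eq:pot}
\Big|\int fn\Big|\le\delta\|n\|_q+C_\delta\|n\|_1,\qquad \Big|\int fn\Big|\le C_\delta\|n\|_q+\delta\|n\|_1.
\end{equation}
In the same way, $\int f_kn_k\to\int fn$ whenever $f_k\to f\in Y_0$ in $Y$, $n_k\rightharpoonup n$ in $L^q$, and $n_k$ is bounded in $L^1$.

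We come to the cutting lemma. We say that $(m,w)$ is \emph{locally admissible} if $0\le m\in L^q_\loc$, $\Lc(m,w)\in L^1_\loc$ and $\Delta m=\dive w$.

\begin{lemma}\label{lem:cut}
Let $(m,w)$ be locally admissible and $A=A_R(y)$. There are locally admissible pairs $(m^\inn,w^\inn)$ and $(m^\out,w^\out)$ with the following properties. The first equals $(m,w)$ in $B_R(y)$ and vanishes outside $B_{2R}(y)$. The second vanishes in $B_R(y)$ and equals $(m,w)$ outside $B_{2R}(y)$. If $(\tilde m,\tilde w)$ is either of them, then
\[
\|\tilde m\|_{L^a(A)}\le C\|m\|_{L^a(A)}\quad(a=1,q),\qquad \int_A\Lc(\tilde m,\tilde w)\le C\int_A\big(\Lc(m,w)+R^{-r}m\big),
\]
with $C=C(N,H)$.
\end{lemma}

\begin{proof}
By \eqref{eq:scal} we may take $R=1$ and $y=0$. Let $\eps>0$ be small, depending only on $N$, and set
\[
D_j=\big\{\,\big||x|-\tfrac32\big|<(2j+1)\eps\big\},\qquad 0\le j\le N+2,
\]
so that $D_j+B_{(N+2)\eps}\subset A$. Choose smooth functions $0\le\zeta_j\le1$ as follows. Outside $D_0$, the function $\zeta_0$ is the characteristic function of $B_{3/2}$ (for the inner pair) or of its complement (for the outer pair). For $j\ge1$, $\zeta_j\in C_c^\infty(D_j)$ and $\zeta_j=1$ on $D_{j-1}+B_\eps$. Replacing them by high powers, we may assume that $|\nabla\zeta_j|^r\le C\zeta_j^{r-1}$.

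Let $K=\nabla(\chi\Phi)$, where $\chi\in C_c^\infty(B_\eps)$ equals $1$ near the origin. Then $\dive K=\delta_0-\phi$ with $\phi\in C_c^\infty(B_\eps)$. Let $G_j$ be the $j$-fold convolution power of $|K|$, with $G_0=\delta_0$. Since $|K|\in L^{(N+1)/N}$, Young's inequality shows that $G_{N+1}$ is bounded. The pairs $(m_j,w_j)=(G_j*m,G_j*w)$ satisfy $\Delta m_j=\dive w_j$, and by H\"older's inequality
\begin{equation}\label{eq:jensen}
(G_j*|w|)^r\le C\,\big(G_j*\Lc(m,w)\big)\,m_j^{r-1}.
\end{equation}
A direct computation gives
\[
\Delta(\zeta_jm_j)=\dive(\zeta_jw_j+2m_j\nabla\zeta_j)-f_j,\qquad f_j:=w_j\cdot\nabla\zeta_j+m_j\Delta\zeta_j,
\]
and $\int f_j=0$ by the constraint. For $j\le N$ we write $f_j=\dive(K*f_j)+\phi*f_j$. The remainder $F=f_{N+1}+\sum_{j\le N}\phi*f_j$ has zero mean, vanishes outside $D_{N+1}$, and satisfies $\|F\|_\infty\le C\int_A(|w|+m)$. By Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga} there is $z\in W^{1,2N}_0(D_{N+1})$ with $\dive z=F$ and $\|z\|_{W^{1,2N}}\le C\|F\|_\infty$. Setting $\bar m=\int_Am$, we deduce
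\begin{equation}\label{eq:z}
\|z\|_\infty^r\le C\,\bar m^{r-1}\int_A\big(\Lc(m,w)+m\big).
\end{equation}
Now define
\[
\tilde m=\sum_{j=0}^{N+1}\zeta_jm_j+\bar m\,\zeta_{N+2},\qquad
\tilde w=\sum_{j=0}^{N+1}(\zeta_jw_j+2m_j\nabla\zeta_j)-\sum_{j=0}^NK*f_j-z+\bar m\nabla\zeta_{N+2}.
\]
Then $\Delta\tilde m=\dive\tilde w$, the pair has the required values outside $A$, and the bounds on $\tilde m$ follow from Young's inequality.

It remains to estimate $\int_A|X|^r/\tilde m^{r-1}$ for each summand $X$ of $\tilde w$. For $X=\zeta_jw_j+2m_j\nabla\zeta_j$ we use $\tilde m\ge\zeta_jm_j$, the bound on $\nabla\zeta_j$, and \eqref{eq:jensen}. The term $X=K*f_j$ satisfies $|X|\le C(G_{j+1}*|w|+m_{j+1})$, and on its support $\tilde m\ge m_{j+1}$, so \eqref{eq:jensen} applies again. For the last two terms we use $\tilde m\ge\bar m\zeta_{N+2}$ and \eqref{eq:z}.
\end{proof}

We call these pairs the \emph{inner} and the \emph{outer cut} along $A$. Note that $R^{-r}\int_Am\le C\|m\|_{L^q(A)}$. Applying \eqref{eq:sob} to the inner cut, we obtain for locally admissible pairs
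\begin{equation}\label{eq:locsob}
\|m\|_{L^q(B_1(y))}\le C\int_{B_2(y)}\big(\Lc(m,w)+m\big).
\end{equation}
A second consequence is a version of the concentration-compactness lemma of Lions.

\begin{lemma}\label{lem:cc}
Let $(m_k,w_k)$ be admissible, with $I(m_k,w_k)$ bounded. Along a subsequence, $(m_k,w_k)$ converges weakly in $L^q\times L^s$ to an admissible pair $(m,w)$, $m_k\to m$ a.e.\ and in $L^1_\loc$, and
\[
m_k^q\rightharpoonup m^q+\sum_i\nu_i\delta_{x_i},\qquad \Lc(m_k,w_k)\rightharpoonup\mu\ge\Lc(m,w)+\sum_i\mu_i\delta_{x_i}
\]
as measures on the compact space $\R^N\cup\{\infty\}$. Here the points $x_i$ are at most countably many, one of them may be $\infty$, and $\mu_i:=\mu(\{x_i\})\ge S\nu_i^{1/q}>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sob}, $m_k$ is bounded in $D^{1,s}(\R^N)$. Since $q=s^*$, Rellich's theorem gives the local convergence, and \cite[Lemma I.1]{Li} shows that the defect measure of $m_k^q$ is purely atomic. The inequality for $\mu$ follows from lower semicontinuity. If $x_i\in\R^N$, then
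\[
\lim_{R\to0}\limsup_k\Big(\int_{A_R(x_i)}\Lc(m_k,w_k)+\|m_k\|_{L^q(A_R(x_i))}\Big)=0,
\]
because the limit measures are finite. Applying the definition of $S$ to the inner cuts along $A_R(x_i)$, we get $S\nu_i^{1/q}\le\mu_i$. If $x_i=\infty$ we use the outer cuts along $A_R$, with $R\to\infty$.
\end{proof}

The remaining lemmas of this section concern regularity. The first one is a standard consequence of the absorption argument of Brezis and Kato \cite{BK}.

\begin{lemma}\label{lem:lin}
Let $b\in L^N_\loc(\R^N;\R^N)$.
\begin{enumerate}[label=(\roman*)]
\item If $v\in W^{2,p}_\loc$ and $\Delta v-b\cdot\nabla v\in L^a_\loc$ with $p<a<N$, then $v\in W^{2,a}_\loc$.
\item If $m\in L^q_\loc$ and $\Delta m+\dive(mb)=0$, then $m\in L^a_\loc$ for every $a<\infty$.
\end{enumerate}
The corresponding interior estimates are uniform on balls of a given radius on which the $L^N$ norm of $b$ is below a constant depending on $N,r,a$.
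\end{lemma}

\begin{proof}
Let $B$ be a ball and $\frac{N}{N-1}<t<\infty$. By the Hardy-Littlewood-Sobolev inequality, the maps $X\mapsto\nabla\Phi*(b\cdot X)$ and $n\mapsto\sum_i\partial_i\Phi*(b_in)$ have norm at most $C_t\|b\|_{L^N(B)}$ on $L^t(B)$. If $\|b\|_{L^N(B)}$ is small, they are contractions for finitely many prescribed values of $t$, and the associated Neumann series converge in all these spaces. For $\chi\in C_c^\infty(B)$,
\begin{align*}
\Delta(\chi v)-b\cdot\nabla(\chi v)&=\chi(\Delta v-b\cdot\nabla v)+2\nabla\chi\cdot\nabla v+v(\Delta\chi-b\cdot\nabla\chi),\\
\Delta(\chi m)+\dive(\chi mb)&=2\dive(m\nabla\chi)+m(b\cdot\nabla\chi-\Delta\chi).
\end{align*}
Convolve these identities with $\nabla\Phi$ and $\Phi$, respectively. We find that, if $\nabla v$ or $m$ is in $L^t_\loc$, then it is in $L^{t_1}_\loc$ for every finite $t_1$ with $1/t_1\ge1/t-1/N$, subject to $t_1\le a^*$ in case (i). Starting from $t=p^*$ or $t=q$, we conclude in finitely many steps.
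\end{proof}

If in (ii) one has $b\in L^t_\loc$ with $N<t<\infty$, then $m\in W^{1,t}_\loc$ by the Calder\'on-Zygmund inequality, and nonnegative solutions satisfy the Harnack inequality \cite[Chapter 1]{BKRS}.

\begin{lemma}\label{lem:liou}
If $v\in W^{2,p}_\loc(\R^N)$ has bounded gradient and $\Delta v=H(\nabla v)$, then $v$ is constant.
\end{lemma}

\begin{proof}
By elliptic estimates, $D^2v$ is bounded and uniformly H\"older continuous. Suppose that $\kappa=\sup\partial_ev>0$ for some unit vector $e$. Up to constants, suitable translates of $v$ converge in $C^2_\loc$ to a solution $\bar v$ with $\partial_e\bar v\le\partial_e\bar v(0)=\kappa$. The function $\partial_e\bar v$ solves $\Delta\partial_e\bar v=\nabla H(\nabla\bar v)\cdot\nabla\partial_e\bar v$, so it equals $\kappa$ by the strong maximum principle. Then $\Delta\bar v\ge c>0$. Integrating over large balls, we contradict the boundedness of $\nabla\bar v$.
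\end{proof}

The next lemma is an endpoint maximal regularity estimate. For power Hamiltonians, estimates of this kind are due to Goffi \cite{Go}, Cirant, Goffi and Leonori \cite{CGL} and Kong \cite{Ko}. We need it for general $H$, uniformly on $\R^N$. As in \cite{Ko}, the proof combines blow-up, smallness of the drift and a Liouville theorem.

\begin{lemma}\label{lem:end}
Let $u_k\in C^2(\R^N)$, each with bounded gradient, solve $-\Delta u_k+H(\nabla u_k)=f_k$. If $\sup_{k,y}\|f_k\|_{L^p(B_R(y))}\to0$ as $R\to0$, then also $\sup_{k,y}\|\nabla u_k\|_{L^{p^*}(B_R(y))}\to0$.
\end{lemma}

\begin{proof}
Otherwise, for any sufficiently small $\eps>0$, we find by continuity indices $k_j$ and radii $R_j\to0$ with $\sup_y\|\nabla u_{k_j}\|_{L^{p^*}(B_{R_j}(y))}=\eps$. Rescaling by \eqref{eq:scal}, we obtain functions $v_j$ with zero mean on $B_1$ such that
\[
\frac\eps2\le\|\nabla v_j\|_{L^{p^*}(B_1)}\le\sup_y\|\nabla v_j\|_{L^{p^*}(B_1(y))}\le\eps,\qquad \Delta v_j-H(\nabla v_j)\to0\ \text{ in }L^p_\loc.
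\]
Since $p^*=\gamma p$, the sequence is bounded in $W^{2,p}_\loc$. A subsequence converges in $W^{1,a}_\loc$, for every $a<p^*$, to a solution $v$ of $\Delta v=H(\nabla v)$. Let $d_j=v_j-v$, and let $\chi$ be a cut-off supported in a ball of radius $1$. We have $d_j\to0$ in $W^{1,p}_\loc\subset L^{p^*}_\loc$, and therefore
\begin{align*}
\|\chi\nabla d_j\|_{p^*}\le C\|\Delta(\chi d_j)\|_p+o(1)&\le C\|\chi(H(\nabla v_j)-H(\nabla v))\|_p+o(1)\\
&\le C\eps^{\gamma-1}\|\chi\nabla d_j\|_{p^*}+o(1).
\end{align*}
For small $\eps$ this gives $\nabla v_j\to\nabla v$ in $L^{p^*}_\loc$, so $v$ is not constant.

On the other hand, $H(\nabla v)=b\cdot\nabla v$ with $b=\nabla H(\nabla v)/\gamma$, and $\|b\|_{L^N(B_1(y))}\le C\eps^{\gamma-1}$. Fix $a\in(p,N)$ with $a^*>\gamma N$. For small $\eps$, Lemma \ref{lem:lin}(i) bounds $H(\nabla v)$ in $L^{a^*/\gamma}(B_{1/2}(y))$, uniformly in $y$. Hence $\nabla v$ is bounded, in contradiction with Lemma \ref{lem:liou}.
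\end{proof}

\section{Variational solutions and compactness}\label{sec:var}

In this section $V$ is any element of $Y_0$. For $f\in Y$ we set
\[
Q_f(n,z)=I(n,z)+\int fn,
\]
and we write $Q_f\ge0$ if this quantity is nonnegative for all admissible pairs of finite mass.

\begin{definition}
Let $\omega\ge0$. An admissible pair $(m,w)$ is a \emph{variational solution} for $(V,\omega)$ if, with $f=V+\omega-m^{q-1}$, one has $Q_f\ge0$ and $Q_f(m,w)=0$. We require $m\in L^1$, except when $V\equiv0$ and $\omega=0$.
\end{definition}

\begin{proposition}\label{prop:reg}
Let $(m,w)$ be a variational solution for $(V,\omega)$, with $m\not\equiv0$. Then there is $u\in W^{2,p}_\loc$ such that
\[
-\Delta u+H(\nabla u)-\omega=V-m^{q-1},\qquad w=-m\nabla H(\nabla u).
\]
If $V\in L^a_\loc$ for some $a>p$, then $m$ is continuous and positive. If $V$ is locally H\"older continuous, then $u\in C^2$ and $m\in W^{1,t}_\loc$ for all $t<\infty$. If $V\equiv0$, then $\nabla u$ and $D^2u$ are bounded and $m\to0$ at infinity.
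\end{proposition}

\begin{proof}
\underline{Step 1: construction of $u$.} Let $f=V-m^{q-1}\in Y_0$. Take $f_k\in C_c^\infty$ with $f_k\to f$ in $Y$, and cubes $D_k=(-l_k,l_k)^N$ containing the support of $f_k$, with $l_k\to\infty$. On the torus with fundamental domain $D_k$, the ergodic problem
\[
-\Delta u_k+H(\nabla u_k)+\lambda_k=f_k
\]
has a solution $(u_k,\lambda_k)\in C^2\times\R$; this is classical for smooth data and superlinear Hamiltonians, see \cite{BS}. Let $n_k$ be the periodic invariant density of the bounded drift $-\nabla H(\nabla u_k)$, with $\int_{D_k}n_k=1$, and let $z_k=-n_k\nabla H(\nabla u_k)$. The pair $(n_k,z_k)$ is locally admissible. Integrating the equation against $1$ and against $n_k$, we get
\[
\lambda_k\le\frac1{|D_k|}\int f_k\le C,\qquad \lambda_k=\int_{D_k}\big(\Lc(n_k,z_k)+f_kn_k\big).
\]
Summing \eqref{eq:locsob} over a covering of $D_k$ gives $\|n_k\|_{L^q(D_k)}\le C+C\int_{D_k}\Lc(n_k,z_k)$. By the first inequality in \eqref{eq:pot}, both $\lambda_k$ and $\int_{D_k}\Lc(n_k,z_k)$ are then bounded. Along a subsequence, $\lambda_k\to\lambda$, and the restrictions of $(n_k,z_k)$ to $D_k$ converge weakly to an admissible pair $(n,z)$ with $\int n\le1$. Since $Q_{f+\omega}\ge0$,
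\[
\lambda\ge Q_f(n,z)\ge-\omega\int n\ge-\omega.
\]
Lemma \ref{lem:end} applies to the periodic functions $u_k$. Thus, after subtracting constants, they are bounded in $W^{2,p}_\loc$. A weak limit $u$ satisfies
\begin{equation}\label{eq:u}
-\Delta u+H(\nabla u)+\lambda=f,\qquad \lim_{R\to0}\sup_y\|\nabla u\|_{L^{p^*}(B_R(y))}=0.
\end{equation}

\underline{Step 2: identification of $\lambda$ and $w$.} If $(n,z)$ is admissible and compactly supported, then $\int n\Delta u=-\int z\cdot\nabla u$, by approximation of $u$ in $W^{2,p}_\loc$. Hence
\[
Q_{f+\omega}(n,z)=\int\big(\Lc(n,z)+z\cdot\nabla u+nH(\nabla u)\big)+(\lambda+\omega)\int n.
\]
We take as $(n,z)$ the inner cut of $(m,w)$ along $A_R$. By Lemma \ref{lem:cut}, the left-hand side tends to $Q_{f+\omega}(m,w)=0$ as $R\to\infty$. On the right, the first integrand and $\lambda+\omega$ are nonnegative. So $\lambda=-\omega$, and \eqref{eq:fenchel} gives $w=-m\nabla H(\nabla u)$.

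\underline{Step 3: regularity.} Let $b=\nabla H(\nabla u)\in L^N_\loc$. By Lemma \ref{lem:lin}(ii), $m\in L^t_\loc$ for all $t<\infty$. Suppose that $V\in L^a_\loc$, where we may assume $p<a<N$. Since $H(\nabla u)=b\cdot\nabla u/\gamma$, Lemma \ref{lem:lin}(i) gives $u\in W^{2,a}_\loc$. Then $b\in L^t_\loc$ for some $t>N$, so $m$ is H\"older continuous, and positive by the Harnack inequality. If $V$ is locally H\"older continuous, this holds for every $a<N$. Then $\Delta u$, $b$ and $\nabla m$ belong to $L^t_\loc$ for all $t<\infty$, and $u\in C^2$ by Schauder theory. If $V\equiv0$, all these estimates are uniform under translations, by \eqref{eq:u}. In particular $m\in L^q$ is uniformly continuous, so it vanishes at infinity.
\end{proof}

The following Pohozaev argument is standard, compare \cite{Cir16}.

\begin{lemma}\label{lem:poh}
If $\omega>0$, the only variational solution for $(0,\omega)$ is the trivial one.
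\end{lemma}

\begin{proof}
Suppose that $m\not\equiv0$, and let $u$ and $b$ be as above. Since $b$ is bounded, the Caccioppoli and Harnack inequalities give $\int_{B_1(y)}|\nabla m|\le C\int_{B_1(y)}m$. Thus $\nabla m$ and the divergence free field $j=\nabla m+mb$ are in $L^1$. Let $\chi_R=\chi(\cdot/R)$ be the usual cut-offs. Testing $\dive j=0$ with $\chi_Ru$ and letting $R\to\infty$, we get $\int j\cdot\nabla u=0$.

Since $m>0$, we have $u\in W^{3,t}_\loc$ for all $t<\infty$, and $-\Delta\partial_iu+b\cdot\nabla\partial_iu=-\partial_i(m^{q-1})$. Multiply by $m\xi_i$, where $\xi\in C_c^\infty(\R^N;\R^N)$, sum over $i$, and integrate by parts using $\dive j=0$:
\[
\sum_i\int\big(m\nabla\partial_iu-\partial_iu\,j\big)\cdot\nabla\xi_i=\frac1p\int m^q\dive\xi.
\]
With $\xi=x\chi_R$ and $R\to\infty$ this becomes $\int m\Delta u=r\int m^q$. By \eqref{eq:fenchel} and Euler's identity, $r\Lc(m,w)=mb\cdot\nabla u$. Hence
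\[
\int m\Delta u=-\int\nabla m\cdot\nabla u=\int mb\cdot\nabla u=r\,I(m,w).
\]
So $I(m,w)=\int m^q$, and the definition of variational solution gives $\omega\int m=0$, a contradiction.
\end{proof}

We can now describe the loss of compactness. Bubbles may form, but mass is never lost.

\begin{proposition}\label{prop:comp}
Let $V_k\to V$ in $Y$ and $\omega_k\to\omega>0$. Let $(m_k,w_k)$ be admissible pairs of finite mass, with $m_k$ bounded in $L^q$, and let $\|g_k-m_k^{q-1}\|_p\to0$. Assume that, with $f_k=V_k+\omega_k-g_k$,
\[
Q_{f_k}\ge0,\qquad Q_{f_k}(m_k,w_k)=0.
\]
Then there is a variational solution $(m,w)$ for $(V,\omega)$ such that, along a subsequence,
\[
m_k\to m\ \text{ in }L^1,\qquad \int m_k^q\to\int m^q+\nu,\qquad\text{where }\nu=0\text{ or }\nu\ge S^p.
\]
\end{proposition}

\begin{proof}
By $Q_{f_k}(m_k,w_k)=0$ and the second inequality in \eqref{eq:pot}, both $I(m_k,w_k)$ and $\int m_k$ are bounded. Let $h_k=\Lc(m_k,w_k)+f_km_k$, so that $\int h_k=0$. We test $Q_{f_k}\ge0$ with the inner and the outer cut of $(m_k,w_k)$ along $A=A_R(y)$. The first bounds $\int_{B_R(y)}h_k$ from below, and the second from above. Since $f_k$ is bounded in $Y$, the result is
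\begin{equation}\label{eq:local}
\Big|\int_{B_R(y)}h_k\Big|\le C\int_A\big(\Lc(m_k,w_k)+m_k\big)+C\|m_k\|_{L^q(A)}.
\end{equation}

\underline{Step 1: limits of translates.} Let either $y_k=0$ or $|y_k|\to\infty$, and set $\bar V=V$ or $\bar V=0$ accordingly. Then $V_k(\cdot+y_k)\to\bar V$ in $L^p_\loc$. Apply Lemma \ref{lem:cc} to $(m_k,w_k)(\cdot+y_k)$, and call $(\bar m,\bar w)$ the limit. Let $\bar f=\bar V+\omega-\bar m^{q-1}$. Since $g_k(\cdot+y_k)\rightharpoonup\bar m^{q-1}$ in $L^p$, we have $Q_{\bar f}\ge0$. The translates of $h_k$ converge locally to the finite measure
\[
h=\mu+\bar f\bar m-\sum_{x_i\in\R^N}\nu_i\delta_{x_i}\qquad\text{on }\R^N.
\]
For the translated sequence and fixed $y$, the upper limit in $k$ of the right-hand side of \eqref{eq:local} tends to zero both as $R\to0$ and as $R\to\infty$. Therefore $h$ has no atoms, and $h(\R^N)=0$. The first fact, together with $\mu_i\ge S\nu_i^{1/q}$, gives
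\begin{equation}\label{eq:atoms}
\mu_i=\nu_i\ge S^p\qquad\text{whenever }x_i\in\R^N.
\end{equation}
The second then gives $Q_{\bar f}(\bar m,\bar w)\le0$. So $(\bar m,\bar w)$ is a variational solution for $(\bar V,\omega)$. If $|y_k|\to\infty$, then $\bar m\equiv0$ by Lemma \ref{lem:poh}. We call $(m,w)$ the limit obtained with $y_k=0$.

\underline{Step 2: global balance.} Start from $y_k^0=0$. Suppose that, along a subsequence, there are points $y_k$ whose distance from all previously chosen sequences diverges, and such that $\liminf_k\|m_k\|_{L^q(B_1(y_k))}>0$. In that case we add $(y_k)$ to the list. By Step 1, each added sequence carries an atom of size at least $S^p$. So the process stops with finitely many sequences $y^0_k,\dots,y_k^l$. Setting $O_{k,R}=\R^N\setminus\bigcup_jB_R(y_k^j)$, we then have
\[
\lim_{R\to\infty}\limsup_k\sigma_{k,R}=0,\qquad\text{where }\sigma_{k,R}:=\sup_{y\in O_{k,R}}\|m_k\|_{L^q(B_1(y))}.
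\]
Cover $O_{k,R}$ by unit balls centered in it, whose doubles have bounded overlap. By \eqref{eq:locsob}, $\int_{O_{k,R}}m_k^q\le C\sigma_{k,R}^{q-1}$. Let $\nu$ be the sum of all the atoms \eqref{eq:atoms} of the $l+1$ sequences. It follows that
\[
\int m_k^q\to\int m^q+\nu,\qquad \liminf_kI(m_k,w_k)\ge I(m,w)+\nu.
\]
Also $\int V_km_k\to\int Vm$. Since $(m,w)$ is a variational solution, passing to the limit in $Q_{f_k}(m_k,w_k)=0$ yields $\omega(\limsup_k\int m_k-\int m)\le0$. Together with the a.e.\ convergence, this gives $m_k\to m$ in $L^1$.
\end{proof}

\section{Sobolev extremals (proof of Theorem \ref{thm:sob})}\label{sec:sob}

\begin{proof}[Proof of Theorem \ref{thm:sob}(i)]
We follow \cite{Li}. Take a minimizing sequence with $\|m_k\|_q=1$. By \eqref{eq:scal} we may assume that $\int_{B_1}m_k^q=\sup_y\int_{B_1(y)}m_k^q=1/2$. In Lemma \ref{lem:cc} every atom, including the one at infinity, then has $\nu_i\le1/2$. Moreover
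\[
1=\|m\|_q^q+\sum_i\nu_i,\qquad S\ge I(m,w)+\sum_i\mu_i\ge S\Big(\|m\|_q+\sum_i\nu_i^{1/q}\Big).
\]
Since $t^{1/q}>t$ for $0<t<1$, there are no atoms. So $m_k\to m$ in $L^q$, and $(m,w)$ is an extremal.

If an extremal is normalized by $\|m\|_q^{q-1}=S$, then
\begin{equation}\label{eq:norm}
\|m^{q-1}\|_p=S,\qquad I(m,w)=\int m^q=S^p.
\end{equation}
By H\"older's inequality it is a variational solution for $(0,0)$, and Proposition \ref{prop:reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}(ii)]
Here $r\ge2$ and $r\Lc(m,w)=|w|^r/m^{r-1}$. For $\phi\ge0$, the pair $(\phi^r,\nabla(\phi^r))$ has $I=r^{r-1}\|\nabla\phi\|_r^r$. Hence $S\le r^{r-1}S_r$. We recall that the nonnegative extremals for $S_r$ are exactly the $r$-th roots of the densities in the statement \cite{Au,Ta,CNV}.

Let $(m,w)$ be an extremal. By (i) and Proposition \ref{prop:reg}, $m$ is positive, belongs to $W^{1,t}_\loc$ for all $t<\infty$, and vanishes at infinity. Its Schwarz rearrangement $m^\sharp$ is radial and monotone, so $|\nabla m^\sharp|=\psi(m^\sharp)$ a.e.\ for some Borel function $\psi\ge0$. Define
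\[
F_k(t)=t^{1-r}\psi(t)^{r-2}\quad\text{if }t,\psi(t)\in[1/k,k],\qquad F_k(t)=0\quad\text{otherwise},
\]
and set
\[
P_k=\int F_k(m^\sharp)|\nabla m^\sharp|^2=\int F_k(m)\psi(m)^2,\qquad T_k=\int F_k(m)|w-\nabla m|^2.
\]
Testing $\Delta m=\dive w$ with $\int_0^mF_k$ gives $\int F_k(m)(w-\nabla m)\cdot\nabla m=0$. The P\'olya-Szeg\H{o} inequality for $\int_0^m\sqrt{F_k}$ gives $\int F_k(m)|\nabla m|^2\ge P_k$. By H\"older's inequality, which is where $r\ge2$ enters,
\begin{equation}\label{eq:ps}
P_k+T_k\le\int F_k(m)|w|^2\le\big(rI(m,w)\big)^{2/r}P_k^{1-2/r}.
\end{equation}
As $k\to\infty$, $P_k$ increases to $P=r^r\|\nabla (m^\sharp)^{1/r}\|_r^r$. Thus
\[
rI(m,w)\ge P\ge r^rS_r\|m\|_q\ge rS\|m\|_q=rI(m,w).
\]
So $S=r^{r-1}S_r$, and $(m^\sharp)^{1/r}$ is an extremal for $S_r$. In particular $\psi(m^\sharp)>0$ a.e., and then $\psi(m)>0$ a.e.\ by equimeasurability. By \eqref{eq:ps} the nondecreasing sequence $T_k$ tends to zero, so $w=\nabla m$. Hence $m^{1/r}$ is itself an extremal for $S_r$. Conversely, every such function gives an extremal pair. Finally, $m\in L^1$ means $\gamma(N-r)>N$, that is, $N>r^2$.
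\end{proof}

For general $H$, the next lemma contains all that we need to know about the tail of an extremal.

\begin{lemma}\label{lem:tail}
Let $(m,w)$ be an extremal satisfying \eqref{eq:norm}, and let $\tau(R)=\int_{|x|>R}\Lc(m,w)$. There are $C,\kappa,R_0>0$ such that, for $R\ge R_0$, we have $\tau(R)>0$ and:
\begin{enumerate}[label=(\alph*)]
\item $\tau(KR)\le CK^{-\kappa}\tau(R)$ for every $K\ge1$;
\item $|w|\le CR^{r-1-N}\tau(R)$ and $\Lc(m,w)\le CR^{-N}\tau(R)$ outside $B_R$;
\item the inner cut along $A_R$ satisfies $I(m^\inn,w^\inn)-\int m^{q-1}m^\inn\le C\tau(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be given by Proposition \ref{prop:reg}, and let $\Theta=m^{1/(N-r)}+|\nabla u|^{1/(r-1)}$. We first show that $|x|\Theta(x)$ is bounded, by a doubling argument as in \cite{PQS}. Suppose that $|x_k|\Theta(x_k)\to\infty$. Let $y_k$ maximize $(|x_k|/2-|y-x_k|)\Theta(y)$ over the closed ball of center $x_k$ and radius $|x_k|/2$. Blow up around $y_k$ at the length scale $1/\Theta(y_k)$. We obtain solutions of the system on balls exhausting $\R^N$, with $\Theta\le2$ and $\Theta(0)=1$. Their densities tend to zero in $L^q$, because $|x_k|\to\infty$. By interior estimates, the densities tend to zero locally uniformly, and the value functions converge in $C^1_\loc$, up to constants and subsequences. The limit solves $\Delta v=H(\nabla v)$, has bounded gradient, and satisfies $|\nabla v(0)|=1$. This contradicts Lemma \ref{lem:liou}.

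Consequently the drift is $O(1/|x|)$, and
\begin{equation}\label{eq:drift}
|w|\le Cm/|x|,\qquad \Lc(m,w)\le Cm/|x|^r.
\end{equation}
Set $\beta(R)=\|m\|_{L^q(A_R)}>0$ and $t(R)=\|m\|_{L^q(\R^N\setminus B_R)}$. By the Harnack inequality, $m$ is comparable with $R^{r-N}\beta(R)$ on $\overline{A_R}$, uniformly in $R$. Using \eqref{eq:norm} and Lemma \ref{lem:cut}, the inner and the outer cut along $A_R$ give, respectively,
\begin{gather}
0\le I(m^\inn,w^\inn)-\int m^{q-1}m^\inn\le-\tau(R)+t(R)^q+C\beta(R),\label{eq:in}\\
S\,t(2R)\le\tau(R)+C\beta(R).\notag
\end{gather}
Thus $t(R)\le\beta(R)+t(2R)\le Ct(R)^q+C\beta(R)$. Since $t(R)\to0$, for large $R$ we get $t(R)\le C\beta(R)$, and then $\tau(R)\le C\beta(R)$.

For the opposite bound, let $\bar m(\rho)$ be the mean of $m$ on $\partial B_\rho$. Testing $\Delta m=\dive w$ with radial functions, we see that $\bar m'(\rho)$ is the mean of $w\cdot x/|x|$ on $\partial B_\rho$. Since $\bar m$ vanishes at infinity, \eqref{eq:holder} yields
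\[
\bar m(R)\le C\int_{|x|>R}|w|\,|x|^{1-N}\le CR^{r-N}\tau(R)^{1/r}t(R)^{1/\gamma}.
\]
So $\beta\le C\tau^{1/r}\beta^{1/\gamma}$, that is, $\beta\le C\tau$. Hence $\beta$, $t$ and $\tau$ are comparable for large $R$.

Now $t(2R)^q=t(R)^q-\beta(R)^q\le(1-c)\,t(R)^q$ for some $c>0$, which gives (a) by iteration. Statements (b) and (c) follow from \eqref{eq:drift} and \eqref{eq:in}.
\end{proof}

\section{Mountain pass geometry and local minimizers (proof of Theorem \ref{thm:min})}\label{sec:geo}

From now on \eqref{ass:V} and \eqref{ass:neg} are in force. For $g\in L^p(\R^N)$ we define
\[
\Omega(g)=\sup\Big\{\int(g-V)n-I(n,z):(n,z)\text{ admissible},\ \int n\le1\Big\}.
\]
The functional $\Omega$ is convex, nonnegative and nondecreasing, and $\Omega(0)=-\lambda_1>0$. By \eqref{eq:S} and \eqref{eq:pot},
\begin{equation}\label{eq:bdd}
\Omega\text{ is bounded on }\{\|g\|_p\le\varrho\},\qquad\text{for every }\varrho<S.
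\end{equation}
The same argument with $V-g$ in place of $V$ shows that $\Omega$ is bounded near any $g$. Hence it is locally Lipschitz.

By definition, $\Omega$ is the Legendre transform of $n\mapsto\inf_zI(n,z)+\int Vn$, restricted to $\{n\ge0,\ \int n\le1\}$. This is a convex, lower semicontinuous functional on $L^q$. Therefore the subdifferential $\partial\Omega(g)$, which is not empty, consists exactly of the densities of the maximizing pairs. By homogeneity, $Q_{V+\Omega(g)-g}\ge0$. If $\Omega(g)>0$, the maximizing pairs have mass $1$, and $Q_{V+\Omega(g)-g}$ vanishes on them.

The dual functional is
\[
J(g)=\Psi(g)-M\Omega(g),\qquad\text{where }\Psi(g)=\frac1p\int|g|^p,\quad\Psi'(g)=|g|^{p-2}g.
\]
To compare it with $E$, set $\Lambda(g;m,w)=\Psi(g)+I(m,w)+\int(V-g)m$ for $(m,w)\in\Kc_M$. Then
\begin{equation}\label{eq:dual}
E(m,w)=\min_{g\in L^p}\Lambda(g;m,w),\qquad J(g)=\min_{(m,w)\in\Kc_M}\Lambda(g;m,w)\quad\text{if }g\ge0.
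\end{equation}
The first minimum is attained at $g=m^{q-1}$, so $J(m^{q-1})\le E(m,w)$. Equality holds if and only if $(m,w)$ is a variational solution for $(V,\Omega(m^{q-1}))$. In that case, by Proposition \ref{prop:reg}, it gives a solution of \eqref{eq:main} with $\lambda=-\Omega(m^{q-1})\le\lambda_1$.

We call $(g_k)$ a \emph{Palais-Smale sequence} if $\|\Psi'(g_k)-Mn_k\|_q\to0$ for some $n_k\in\partial\Omega(g_k)$.

\begin{lemma}\label{lem:PS}
Let $(g_k)$ be a bounded Palais-Smale sequence. There are $(m,w)\in\Kc_M$ and a number $d$, with $d=0$ or $d\ge c_\infty$, such that $g=m^{q-1}$ satisfies $J(g)=E(m,w)$ and, along a subsequence,
\[
\Psi(g_k)\to\Psi(g)+d,\qquad J(g_k)\to J(g)+d.
\]
\end{lemma}

\begin{proof}
Let $(m_k,w_k)$ be $M$ times a maximizing pair with density $n_k$. The inverse of $\Psi'$ is uniformly continuous on bounded sets, so $\|g_k-m_k^{q-1}\|_p\to0$. In particular $g_k^-\to0$ in $L^p$. Testing with a maximizer for $\Omega(0)$, we see that $\omega_k=\Omega(g_k)\ge\Omega(0)-o(1)$. Also, $\omega_k\le\int(g_k-V)n_k$ is bounded. So we may assume that $\omega_k\to\omega>0$ and $\int m_k=M$.

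Proposition \ref{prop:comp} provides a variational solution $(m,w)\in\Kc_M$ for $(V,\omega)$. The two conditions that define it give $\Omega(g)\le\omega$ and $\Omega(g)\ge\omega$. The lemma follows with $d=\nu/p$.
\end{proof}

Let $\mathcal B=\{g\in L^p:\Psi(g)\le c_\infty/2\}$. By \eqref{eq:bdd} we can fix $M_0>0$ such that $M_0\Omega\le c_\infty/8$ on $\mathcal B$. For $0<M<M_0$ we then have
\begin{equation}\label{eq:geo}
-\frac{c_\infty}8\le\inf_{\mathcal B}J\le J(0)=M\lambda_1<0,\qquad \inf_{\partial\mathcal B}J\ge\frac{3c_\infty}8,\qquad \Psi\le\frac{c_\infty}8\ \text{ on }\mathcal B\cap\{J\le0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Ekeland's principle gives a minimizing sequence $(g_k)$ for $J$ on $\mathcal B$ such that $g_k$ minimizes $J+\frac1k\|\cdot-g_k\|_p$ on $\mathcal B$. By \eqref{eq:geo}, $g_k$ is an interior point for large $k$. For any $n_k\in\partial\Omega(g_k)$,
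\[
J(g_k+v)\le J(g_k)+\int(\Psi'(g_k)-Mn_k)v+o(\|v\|_p).
\]
So $(g_k)$ is a Palais-Smale sequence. In Lemma \ref{lem:PS} we must have $d=0$, because $\Psi(g_k)\le c_\infty/2$. We obtain $(m,w)\in\Kc_M$ with $m^{q-1}\in\mathcal B$ and $E(m,w)=\inf_{\mathcal B}J$.

The condition $\int m^q\le S^p/2$ is equivalent to $m^{q-1}\in\mathcal B$, and $J(m^{q-1})\le E(m,w)$ on $\Kc_M$. Hence $a_M=\inf_{\mathcal B}J<0$, and $a_M$ is attained. Any minimizer satisfies $a_M\le J(m^{q-1})\le E(m,w)=a_M$, so it gives a solution of \eqref{eq:main}. The bound on $\int m^q$ follows from \eqref{eq:geo}.
\end{proof}

\section{Mountain pass solution (proof of Theorem \ref{thm:mp})}\label{sec:mp}

Let $0<M<M_0$, $g_0=m_0^{q-1}$ and $\omega_0=\Omega(g_0)$, so that $J(g_0)=a_M$. We introduce the mountain pass level of $J$:
\[
\tilde c_M=\inf_{h\in\tilde\Gamma}\max_{t\in[0,1]}J(h(t)),\qquad\tilde\Gamma=\{h\in C([0,1],L^p):h(0)=g_0,\ J(h(1))<a_M\}.
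\]
Every path in $\tilde\Gamma$ leaves $\mathcal B$, so $\tilde c_M\ge3c_\infty/8$ by \eqref{eq:geo}.

\begin{lemma}\label{lem:equal}
$\tilde c_M=c_M$.
\end{lemma}

\begin{proof}
The map $(m,w)\mapsto m^{q-1}$ sends $\Gamma$ into $\tilde\Gamma$, so $\tilde c_M\le c_M$ by \eqref{eq:dual}.

Conversely, let $h\in\tilde\Gamma$. Since $J(|g|)\le J(g)$, we may assume $h\ge0$. Take a partition $0=t_0<\dots<t_l=1$, and pairs $P_i\in\Kc_M$ minimizing $\Lambda(h(t_i);\cdot)$, with $P_0=(m_0,w_0)$. Their densities are bounded in $L^q$ independently of the partition, because $\partial\Omega$ is bounded on compact sets. On the segment from $P_i$ to $P_{i+1}$, the energy $E$ is below the convex function $\Lambda(h(t_i);\cdot)$. At the endpoints this function equals $J(h(t_i))$ and $J(h(t_{i+1}))+o(1)$, where $o(1)\to0$ with the mesh of the partition. Finally $E(P_l)\le J(h(1))<a_M$. So the polygonal path belongs to $\Gamma$, and $c_M\le\tilde c_M$.
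\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{lem:level}
The class $\tilde\Gamma$ is not empty, and $c_M<a_M+c_\infty$.
\end{lemma}

\begin{proof}
\underline{Step 1: where to place the bubble.} Since $(m_0,w_0)$ is a variational solution and $\|g_0\|_p<S$,
\[
\int(V+\omega_0)m_0=\int g_0m_0-I(m_0,w_0)\le(\|g_0\|_p-S)\|m_0\|_q<0.
\]
Hence, for some $k>0$, the set
\[
Z=\{V+\omega_0<0,\ m_0\ge1/k,\ |w_0|\le km_0\}
\]
has positive measure.

Let $(m_*,w_*)$ be an extremal satisfying \eqref{eq:norm}, with tail energy $\tau$. By Lemma \ref{lem:tail}(a) and (c), we can fix $K>1$ such that, for all $R\ge R_0$, we have $\tau(KR)\le\tau(R)/4$ and the inner cut along $A_{KR}$ satisfies $I(m_*^\inn,w_*^\inn)-\int m_*^{q-1}m_*^\inn\le\tau(R)/4$.

Take $R_j\to\infty$, and set $\tau_j=\tau(R_j)$ and $\rho_j=\tau_j^{1/N}\to0$. Apply the scaling \eqref{eq:scal}, with $\eps=\rho_j/R_j$ and a center $y$ to be chosen, to the inner cut along $A_{KR_j}$ and to the potential $m_*^{q-1}$. Call the results $(n_j,z_j)$ and $G_j$. Then $n_j$ is bounded in $L^q$ and vanishes outside $B_{2K\rho_j}(y)$, so $\int n_j\to0$. For large $j$,
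\begin{equation}\label{eq:bub}
\Psi(G_j)=c_\infty,\qquad \int G_jn_j\ge\frac{S^p}2,\qquad I(n_j,z_j)-\int G_jn_j\le\frac{\tau_j}4.
\end{equation}
The shell $\Sigma_j=B_{K\rho_j}(y)\setminus B_{\rho_j}(y)$ has measure at most $C\tau_j$. By Lemma \ref{lem:tail}(b) and the choice of $K$ and $\rho_j$,
\begin{equation}\label{eq:shell}
|z_j|\le C\rho_j^{r-1}\ \text{ and }\ \Lc(n_j,z_j)\le C\quad\text{on }\Sigma_j,\qquad \int_{\Sigma_j}\Lc(n_j,z_j)\ge\frac{3\tau_j}4.
\end{equation}

As a function of $y$, the quotient $\int Vn_j/\int n_j$ is the convolution of $V$ with a probability density whose support shrinks to the origin. It converges to $V$ in $L^1_\loc$, and hence a.e.\ along a subsequence. We fix $y\in Z$ at which this convergence holds and $Z$ has density one. Then, for large $j$,
\begin{equation}\label{eq:y}
\int(V+\omega_0)n_j\le0,\qquad |\Sigma_j\setminus Z|=o(\tau_j).
\end{equation}

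\underline{Step 2: the gain in kinetic energy.} Let $\delta=2^{-p-2}$ and $(n,z)=\delta(m_0,w_0)+(n_j,z_j)$. Everywhere we have $\Lc(n,z)\le\delta\Lc(m_0,w_0)+\Lc(n_j,z_j)$. On $\Sigma_j\cap Z$ more is true. There $|z_j|\le\delta m_0$ for large $j$. Since $\Lc$ is nonincreasing in its first argument and $\Lc(1,\cdot)$ is locally Lipschitz,
\[
\Lc(n,z)\le\delta m_0\,\Lc\Big(1,\frac{w_0}{m_0}+\frac{z_j}{\delta m_0}\Big)\le\delta\Lc(m_0,w_0)+C\rho_j^{r-1}\qquad\text{on }\Sigma_j\cap Z.
\]
By \eqref{eq:shell} and \eqref{eq:y}, it follows that
\begin{equation}\label{eq:gain}
I(n,z)\le\delta I(m_0,w_0)+I(n_j,z_j)-\frac{3\tau_j}4+o(\tau_j).
\end{equation}
We fix $j$ so large that the error term is at most $\tau_j/4$ and $\int n\le2\delta M$.

\underline{Step 3: the path.} Let $h(t)=\max\{g_0,tG_j\}$ for $0\le t\le2$. Then $\Psi(h(t))\le\Psi(g_0)+t^pc_\infty$ and $\Omega(h(t))\ge\omega_0$. So $J(h(t))<a_M+c_\infty$ for $t<1$.

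Let now $1\le t\le2$. We have $h(t)n\ge\delta g_0m_0+tG_jn_j$. Using $Q_{V+\omega_0-g_0}(m_0,w_0)=0$ together with \eqref{eq:bub}, \eqref{eq:y} and \eqref{eq:gain}, we obtain
\[
\big(\Omega(h(t))-\omega_0\big)\int n\ge\int(h(t)-V-\omega_0)n-I(n,z)\ge\frac{\tau_j}4+(t-1)\frac{S^p}2.
\]
Since $\int n\le2\delta M$ and $S^p\ge c_\infty$, this implies
\[
M\big(\Omega(h(t))-\omega_0\big)\ge\frac{\tau_j}{8\delta}+2^p(t-1)c_\infty.
\]
By convexity, $t^p\le1+(2^p-1)(t-1)$. Therefore
\[
J(h(t))\le a_M+(2-t)c_\infty-\frac{\tau_j}{8\delta}.
\]
Thus $J(h(2))<a_M$, and the continuous function $J\circ h$ is smaller than $a_M+c_\infty$ on all of $[0,2]$.
\end{proof}

It remains to find a bounded Palais-Smale sequence at level $c_M$. For this purpose we consider the functionals
\[
J_\theta=\theta\Psi-M\Omega,\qquad0\le\theta\le2,
\]
so that $J_1=J$. For small $M$, none of them has almost critical points where $\Psi$ is bounded and $M\Omega$ is not small.

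\begin{lemma}\label{lem:gap}
For every $\eta>0$ there is $\beta(\eta)>0$ with the following property. If $0<M<\beta(\eta)$, $\Psi(g)\le4c_\infty$ and $M\Omega(g)\ge\eta$, then
\[
\|\theta\Psi'(g)-Mn\|_q\ge2\beta(\eta)\qquad\text{for all }\theta\in[0,2],\ n\in\partial\Omega(g).
\]
\end{lemma}

\begin{proof}
Otherwise there are $M_k\to0$, bounded $g_k$, $\theta_k\in[0,2]$ and maximizing pairs $(n_k,z_k)$ for $\omega_k=\Omega(g_k)$, with $M_k\omega_k\ge\eta$ and $\|\theta_k\Psi'(g_k)-M_kn_k\|_q\to0$. In particular $\omega_k\to\infty$. We have
\[
\eta\le M_k\int(g_k-V)n_k\le C\|M_kn_k\|_q+CM_k\le C\theta_k+o(1),
\]
so $\theta_k$ stays away from zero. Hence the pairs $(m_k,w_k)=\frac{M_k}{\theta_k}(n_k,z_k)$ satisfy $\|g_k-m_k^{q-1}\|_p\to0$.

Now apply the scaling \eqref{eq:scal} with $\eps=\omega_k^{1/r}$ and $y=0$. The constant $\omega_k$ becomes $1$. The potential $V$ becomes a potential $V_k$ which tends to zero in $Y$, because $V$ is the sum of a bounded function and of a function with arbitrarily small $L^p$ norm. By Proposition \ref{prop:comp} and Lemma \ref{lem:poh}, the rescaled densities tend to zero in $L^1$ along a subsequence. But their mass is $M_k\omega_k/\theta_k\ge\eta/2$, a contradiction.
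\end{proof}

We fix $\eta=c_\infty/4$ and $M^*=\min\{M_0,\beta(\eta)\}$.

\begin{lemma}\label{lem:bddPS}
If $0<M<M^*$, there is a Palais-Smale sequence $(g_k)$ with $J(g_k)\to c_M$ and $M\Omega(g_k)\le\eta$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $0<\beta\le\beta(\eta)$ such that $\|\Psi'(g)-Mn\|_q\ge2\beta$ for all $n\in\partial\Omega(g)$ and all $g$ in the first of the two closed sets
\[
\mathcal S=\{M\Omega\le\eta,\ |J-c_M|\le\beta\},\qquad \mathcal N=\{M\Omega\ge\eta,\ \Psi\le4c_\infty\}.
\]
On the second one, Lemma \ref{lem:gap} applies.

We build a pseudo-gradient field as in \cite{Ch}. Let
\[
d_\theta(g;v)=\max_{n\in\partial\Omega(g)}\int(\theta\Psi'(g)-Mn)v.
\]
This quantity is upper semicontinuous in $g$, convex in $v$ and affine in $\theta$. It bounds from above the right Dini derivatives of $J_\theta$ along any curve through $g$ with velocity $v$. To each $g$ we associate a vector $v$ and an open neighborhood, as follows.
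\begin{itemize}
\item If $g\in\mathcal N$, the convex set $\{\theta\Psi'(g)-Mn:\theta\in[0,2],\ n\in\partial\Omega(g)\}$ has distance at least $2\beta$ from the origin. By separation, there is a unit vector $v$ such that $d_\theta(\cdot;v)<-\beta$ for all $\theta\in[0,2]$, in a neighborhood of $g$.
\item If $g\in\mathcal S\setminus\mathcal N$, there is in the same way a unit vector $v$ such that $d_1(\cdot;v)<-\beta$, in a neighborhood of $g$ disjoint from $\mathcal N$.
\item Otherwise we take $v=0$ and a neighborhood disjoint from $\mathcal S\cup\mathcal N$.
\end{itemize}
A locally Lipschitz partition of unity produces a vector field of norm at most $1$. Let $\varphi_t$ be its flow. Along it $J$ never increases, and it decreases at rate at least $\beta$ on $\mathcal S\cup\mathcal N$. On $\mathcal N$, the same is true of $J_0=-M\Omega$ and of $J_2$.

Choose $t_0\in(0,1]$ such that $\Psi\le4c_\infty$ within distance $t_0$ of $\{\Psi\le5c_\infty/4\}$. Let $\eps=\min\{\beta t_0/3,\ c_\infty-c_M\}$, which is positive by Lemma \ref{lem:level}. Take $h\in\tilde\Gamma$ with $J\circ h\le c_M+\eps$. At its starting point $M\Omega\le c_\infty/8$. Its endpoint lies outside $\mathcal B$ and has $J<0$, so there $M\Omega=\Psi-J>c_\infty/2$. We stop $h$ at the first point $g_1$ where $M\Omega=\eta$. On the stopped path $\Psi=J+M\Omega\le5c_\infty/4$.

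Let $g$ be a point of the stopped path. If $J(\varphi_{t_0}(g))>c_M-\eps$, then its trajectory stays in $\mathcal S\cup\mathcal N$ up to time $t_0$. In that case $J$ drops by at least $\beta t_0\ge3\eps$, which is absurd. So $J\le c_M-\eps$ on the image of the stopped path under $\varphi_{t_0}$.

Next we follow the trajectory of $g_1\in\mathcal N$. As long as it has remained in $\mathcal N$ and $J\ge a_M$, the quantity $M\Omega$ is strictly increasing, and
\[
\Psi=J_2-J\le J_2(g_1)-a_M=2J(g_1)+\eta-a_M<4c_\infty.
\]
So the trajectory cannot leave $\mathcal N$ while $J\ge a_M$. Since $J$ decreases at rate at least $\beta$ on $\mathcal N$, we have $J(\varphi_T(g_1))<a_M$ for some $T\ge t_0$.

Finally, join the trajectory of $g_0$ on $[0,t_0]$, the image of the stopped path under $\varphi_{t_0}$, and the trajectory of $g_1$ on $[t_0,T]$. This is a path in $\tilde\Gamma$ on which $J<c_M$, in contradiction with Lemma \ref{lem:equal}.
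\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
The bounds on $c_M$ have already been proved. The sequence of Lemma \ref{lem:bddPS} satisfies $\limsup_k\Psi(g_k)\le5c_\infty/4$. Let $(m,w)$, $g$ and $d$ be given by Lemma \ref{lem:PS}. If $d\ge c_\infty$, then $\Psi(g)\le c_\infty/4$. So $g\in\mathcal B$, and
\[
c_M=J(g)+d\ge a_M+c_\infty,
\]
against Lemma \ref{lem:level}. Hence $d=0$ and $E(m,w)=J(g)=c_M$. As observed after \eqref{eq:dual}, the pair $(m,w)$ gives a solution of \eqref{eq:main} with $\lambda\le\lambda_1$.

Now let $M\to0$, and fix $\varrho$ with $S^p/2\le\varrho^p<S^p$. By \eqref{eq:bdd}, $M\Omega\to0$ uniformly on the ball $\{\|g\|_p\le\varrho\}$. Paths in $\tilde\Gamma$ start in this ball and end at points where $M\Omega>c_\infty/2$. For small $M$ they must cross its boundary, and so $c_M\ge\varrho^p/p-o(1)$. Therefore $c_M\to c_\infty$.

Our solution satisfies $\Psi'(g)=m\in M\partial\Omega(g)$ and $\Psi(g)\le4c_\infty$. Lemma \ref{lem:gap}, applied with arbitrarily small values of $\eta$, shows that $M\Omega(g)\to0$. Hence $\int m^q=p(c_M+M\Omega(g))\to S^p$. By \eqref{eq:pot} we have $\int Vm\to0$, and thus
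\[
I(m,w)=\int m^q-\int Vm-M\Omega(g)\to S^p.
\]
So $I(m,w)/\|m\|_q\to S$, and we conclude by Theorem \ref{thm:sob}(i).
\end{proof}

We end with the application to the Schr\"odinger equation.

\begin{proof}[Proof of Corollary \ref{cor:nls}]
Take $H(\xi)=|\xi|^2$ and $M=\rho^2$. Then $\Lc(m,w)=|w|^2/(4m)$, and $I(\phi^2,\nabla(\phi^2))=\|\nabla\phi\|_2^2$ for $\phi\in H^1$. In particular \eqref{ass:neg} holds.

Every admissible pair satisfies $\|\nabla\sqrt m\|_2^2\le I(m,w)$. For a mollified pair, this follows by testing $\Delta m=\dive w$ with $\log^+(m/\delta)$, using the Cauchy-Schwarz inequality, and letting $\delta\to0$. The general case follows by Jensen's inequality and lower semicontinuity.

Let $(m,w)$ be either of the two variational solutions found above, and $U=\sqrt m\in H^1$. The quadratic form
\[
\phi\mapsto\int|\nabla\phi|^2+\int\big(V+\omega-U^{\frac4{N-2}}\big)\phi^2
\]
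is nonnegative on $H^1$, and it is nonpositive at $U$. So $U$ minimizes it, and solves the equation with $\lambda=-\omega<0$. It also follows that $I(m,w)=\|\nabla U\|_2^2$. The Schr\"odinger energy of $U$ is therefore $E(m,w)/2$, which equals $a_M/2<0$ or $c_M/2>0$. Finally, $-\Delta U+(V^++\omega)U\ge0$, so $U>0$ a.e.\ by the strong maximum principle for locally integrable potentials \cite{BP}.
\end{proof}

\end{document}
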